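\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{proposition}{\quad\large Proposition}
\newtheorem{lemma}{\quad\large Lemma}
\newtheorem{corollary}{\quad\large Corollary}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\dd}{{\rm d}}
\begin{document}
\title{Large Deviations for Regenerative Compositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} Let $K_n$ be the number of parts in the regenerative composition of $n$ derived from a subordinator, for instance the duration of the Bernoulli sieve. We bound the moment generating function of $K_n$ on both sides by means of an explicit product, which depends only on the Laplace exponent. From this we obtain the logarithmic asymptotics of $\PP(K_n\geq k)$, uniformly in $1\leq k\leq n$ and with no regularity assumptions on the L\'evy measure. Under Cram\'er's condition the same product governs the lower tail.

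\vskip0.5cm

\par {\bf 1.} In the Bernoulli sieve of \cite{G}, $n$ players go through a series of elimination rounds. Round $j$ comes with a random probability $X_j$, the $X_j$'s being independent with a common law $\omega$ on $]0,1[\,$. Given $X_j$, each player still present leaves with this probability, independently of the others. Rounds in which nobody leaves are not counted. The numbers of leavers form a composition of $n$, whose number of parts $K_n$ is the duration of the game. We ask how likely the game is to last $k$ rounds or more, for arbitrary $k\leq n$.

\par The question makes sense for all regenerative compositions \cite{GP}. Take a subordinator with Laplace exponent
$$\Phi(s)=ds+\int_0^\infty(1-e^{-sx})\,\Omega(\dd x),\qquad \mu:=\Phi'(0+)\leq\infty ,$$
and an independent sample of $n$ standard exponential points. Points lying in the same gap of the closed range make up one part, and a point lying in the range itself is a singleton. The sieve is the case where $d=0$ and $\Omega$ is the law of $-\log(1-X_1)$.

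\par Much is known about the typical values of $K_n$. For the sieve, the central limit theorem of \cite{G} was extended in \cite{GINR}, \cite{GIM}, \cite{AIM}. Regularly varying $\Phi$ was treated in \cite{GPY1}, and slowly varying $\Phi$ in \cite{GPY2}, \cite{BG}, \cite{GI}, \cite{IJ}. These classes have different limit laws and have needed different methods. Large deviations of $K_n$ have been studied, as far as we know, only for the Ewens--Pitman family, where explicit formulas are available \cite{FH}, \cite{FFG}, \cite{BF}, \cite{PZ}. The simplest of these formulas belongs to the Ewens sampling formula (ESF), under which $K_n$ is a sum of independent indicators \cite{ABT} and $\EE\,e^{\theta K_n}$ is a product of $n$ factors.

\par We show that the product has a counterpart for every subordinator. For $\theta\geq0$ define $s_m=s_m(\theta)\in[0,m[$ by
\begin{equation}\label{s}
\Phi(s_m)=(1-e^{-\theta})\,\Phi(m),
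\end{equation}
and put
\begin{equation}\label{Lambda}
\Lambda_n(\theta)=-\sum_{m=1}^n\log\Big(1-\frac{s_m}{m}\Big),\qquad I_n(k)=\sup_{\theta\geq0}\,\big(\theta k-\Lambda_n(\theta)\big).
\end{equation}
Then $\EE\,e^{\theta K_n}$ lies between $e^{\Lambda_n(\theta)}$ and $2\mu\,e^{\Lambda_n(\theta)}/\Phi'(2s_n)$ (Corollary 1). Our main result, Proposition 3, implies that for $\mu<\infty$
\begin{equation}\label{intro}
\big|\log\PP(K_n\geq k)+I_n(k)\big|\leq C\,(1+I_n(k))^{5/6}\qquad\mbox{for all }1\leq k\leq n,
\end{equation}
where $C$ depends only on $\Phi$. Thus $\log\PP(K_n\geq k)\sim-I_n(k)$ whenever the probability tends to zero, from the smallest moderate deviations up to $k=n$. For $\mu=\infty$ the equivalence holds as soon as $I_n(k)/\log\log n\to\infty$. Lattice measures are allowed, and no kind of regular variation is assumed. In this respect (\ref{intro}) is an analogue of the theorem of Jain and Pruitt \cite{JP} on the lower tails of arbitrary subordinators. Section 6 deals with small values of $K_n$, and Section 7 evaluates the rates for the sieve and for the other standard classes.

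\vskip0.5cm

\par {\bf 2.} Throughout, $d\geq0$ and $\Omega$ is a nonzero L\'evy measure on $]0,\infty[\,$, so there is no killing. The function $\Phi$ is strictly increasing and strictly concave, and $\Phi'$ is log-convex, being a Laplace transform. Multiplying $\Phi$ by a constant affects neither the composition nor (\ref{s}). The letters $c,C$ stand for positive constants which depend only on $\Phi$, unless stated otherwise.

\par By \cite{GP}, Theorem 5.2, the parts are the decrements of a Markov chain $n=Q_0>Q_1>\ldots$, absorbed in $0$ at time $K_n$, which moves from $n$ to $n-m$ with probability
$$q(n,m)=\frac1{\Phi(n)}\left(\binom nm\int_0^\infty(1-e^{-x})^me^{-(n-m)x}\,\Omega(\dd x)+nd\,1_{\{m=1\}}\right).$$
Adding a point to the sample cannot reduce the number of parts, so $K_n$ is stochastically increasing in $n$.

\vskip0.5cm

\par {\it The death process.} The number of sample points to the right of $x$ is a pure death process in $x$, with rate $m$ in state $m$. Its semigroup is $P_x=e^{-xA}$, where $Ag(m)=m(g(m)-g(m-1))$ and $Ag(0)=0$. For $n\geq1$ the formula for $q$ gives
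\begin{equation}\label{PhiA}
\begin{split}
\Phi(A)g(n)&:=d\,Ag(n)+\int_0^\infty(g(n)-P_xg(n))\,\Omega(\dd x)\\
&\ =\Phi(n)\Big(g(n)-\sum_{m=1}^nq(n,m)g(n-m)\Big).
\end{split}
\end{equation}
Write $f_n(\theta)=\EE\,e^{\theta K_n}$, or simply $f(n)$ when $\theta$ is fixed. Conditioning on the first part we have $f(n)=e^\theta\sum_mq(n,m)f(n-m)$ with $f(0)=1$, that is
\begin{equation}\label{eq}
\Phi(A)f(n)=(1-e^{-\theta})\,\Phi(n)f(n).
\end{equation}

\vskip0.5cm

\par {\it The factors of the product.} Let $\ell_m(\theta)=-\log(1-s_m/m)$ be the $m$th term in (\ref{Lambda}), and put $s_0=\Lambda_0=0$. Choose $\xi$ from the distribution $(1-e^{-mx})\Omega(\dd x)/\Phi(m)$, with the missing mass $dm/\Phi(m)$ placed at $0$. Given $\xi$, let $F$ be Poisson$(m\xi)$ conditioned to be positive, with $F=1$ if $\xi=0$. Then
$$\EE\,\rho^F=1-\frac{\Phi(m(1-\rho))}{\Phi(m)},$$
and (\ref{s}) says that $Z=e^{\theta-\ell_mF}$ has mean one. So $\ell_m$ is the inverse of the concave function $\ell\mapsto-\log\EE\,e^{-\ell F}$. This is the usual relation between a renewal counting process and its steps \cite{GW}, applied here with the step distribution frozen at state $m$.

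\par It follows that $\ell_m$ is strictly convex. With $s=s_m$ and $\Psi=\Phi(m)-\Phi(s)=e^{-\theta}\Phi(m)$, differentiation yields
\begin{equation}\label{l1}
\ell_m'=\frac1{\EE\,ZF}=\frac{\Psi}{(m-s)\Phi'(s)},\qquad J_m(\theta):=\theta\ell_m'-\ell_m=\ell_m'\,\EE\,Z\log Z,
\end{equation}
\begin{equation}\label{l2}
\ell_m''=\frac{\Psi}{(m-s)\Phi'(s)^3}\left(\Psi\,|\Phi''(s)|-\Phi'(s)^2+\frac{\Psi\,\Phi'(s)}{m-s}\right).
\end{equation}
The derivative $\ell_m'$ increases from $\Phi(m)/(m\mu)$ to $1$. The difference
\begin{equation}\label{a}
a_m(\theta):=\theta-\ell_m(\theta)=\log\frac{\Phi(m)}m-\log\int_0^1\Phi'((1-y)m+ys_m)\,\dd y
\end{equation}
increases from $0$ to $\log r_m$, where $r_m=\Phi(m)/(m\Phi'(m))$. Put
$$H_n(\theta)=\sum_{m=1}^nJ_m(\theta)=I_n(\Lambda_n'(\theta)).$$
This is nondecreasing in $n$, and as a function of $\theta$ it increases continuously from $0$ to $I_n(n)=\sum_{m\leq n}\log r_m$. Finally, $q(m,1)=m(\Phi(m)-\Phi(m-1))/\Phi(m)\geq1/r_m$, whence
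\begin{equation}\label{top}
\PP(K_n=n)\geq e^{-I_n(n)}.
\end{equation}

\vskip0.5cm

\par {\bf 3.} We compare the solution of (\ref{eq}) with the product $G(n)=e^{\Lambda_n(\theta)}$. The recursion for $\EE K_n$ was handled in \cite{G} by a comparison too. Here we obtain exact inequalities, because $s_m$ is monotone in $m$ and the death process only moves down.

\begin{proposition}
For $\theta\geq0$ the sequence $\exp(\theta j+\Lambda_{Q_j}(\theta))$, stopped at $j=K_n$, is a submartingale. In particular $f_n(\theta)\geq e^{\Lambda_n(\theta)}$.
\end{proposition}

{\it Proof.} We have $AG(m)=s_mG(m)\leq s_nG(m)$ for $0\leq m\leq n$. Therefore
$$\frac{\dd}{\dd x}P_xG(n)=-P_xAG(n)\geq-s_nP_xG(n),$$
and $P_xG(n)\geq e^{-s_nx}G(n)$. Integrating, $\Phi(A)G(n)\leq\Phi(s_n)G(n)$. By (\ref{s}) and (\ref{PhiA}) this means that $G(n)\leq e^\theta\sum_mq(n,m)G(n-m)$. $\Box$

\vskip0.5cm

\par For the opposite bound we test (\ref{eq}) against a measure built from the reciprocal product.

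\begin{proposition}
Let $\theta>0$. Suppose $\sigma_1\leq\ldots\leq\sigma_n$ satisfy $s_m\leq\sigma_m<m$ for $m<n$, and $s_n<\sigma_n\leq n$. Then
$$f_n(\theta)\leq\frac{\Phi(\sigma_1)}{\sigma_1}\,\frac{\sigma_n}{\Phi(\sigma_n)-\Phi(s_n)}\,\prod_{m=1}^{n-1}\Big(1-\frac{\sigma_m}m\Big)^{-1}.$$
\end{proposition}

{\it Proof.} Slow the death process down in its top state, by using the rates $\lambda_m=m$ for $m<n$ and $\lambda_n=\sigma_n$. Denote the new semigroup on $\{0,\ldots,n\}$ by $P_x'=e^{-xA'}$. Since $f$ is increasing, $P_xf\leq P_x'f$. Define a measure $w$ on $\{1,\ldots,n\}$ by
$$w(m)=\frac1{\lambda_m}\prod_{j=1}^{m-1}\Big(1-\frac{\sigma_j}j\Big).$$
With $w(n+1)=0$ we have
$$(wA')(m)=\lambda_mw(m)-\lambda_{m+1}w(m+1)=\sigma_mw(m),\qquad1\leq m\leq n.$$
Hence $w_x=wP_x'$ satisfies, for $m\geq1$,
$$\frac{\dd}{\dd x}w_x(m)=-\sum_{j=m}^n\sigma_jw(j)P_x'(j,m)\leq-\sigma_mw_x(m),$$
so that $w_x(m)\leq e^{-\sigma_mx}w(m)$. Because $\lambda_1w(1)=1$, the mass absorbed in $0$ is
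$$w_x(0)=\int_0^x\lambda_1w_y(1)\,\dd y\leq\frac{1-e^{-\sigma_1x}}{\sigma_1}.$$
Combining these estimates,
$$\sum_{m=1}^nw(m)(f(m)-P_xf(m))\geq\sum_{m=1}^nw(m)(1-e^{-\sigma_mx})f(m)-\frac{1-e^{-\sigma_1x}}{\sigma_1}.$$
Integrate against $\Omega$ and add $d$ times the derivative at $x=0$, where both sides vanish. By (\ref{eq}) and (\ref{s}) the result is
$$\sum_{m=1}^nw(m)\big(\Phi(\sigma_m)-\Phi(s_m)\big)f(m)\leq\frac{\Phi(\sigma_1)}{\sigma_1}.$$
All terms on the left are nonnegative, and we keep only the last one. $\Box$

\begin{corollary}
For all $n\geq1$ and $\theta>0$,
$$\prod_{m=1}^n\Big(1-\frac{s_m}m\Big)^{-1}\leq\EE\,e^{\theta K_n}\leq\frac{2\,\Phi(s_1)}{s_1\,\Phi'(2s_n)}\prod_{m=1}^n\Big(1-\frac{s_m}m\Big)^{-1},$$
where $\Phi(s_1)/s_1\leq\mu$.
\end{corollary}

{\it Proof.} Take $\sigma_m=s_m$ for $m<n$ and $\sigma_n=\min(2s_n,n)$. Then $\Phi(\sigma_n)-\Phi(s_n)\geq(\sigma_n-s_n)\Phi'(2s_n)$ and $\sigma_n/(\sigma_n-s_n)\leq2(1-s_n/n)^{-1}$. $\Box$

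\vskip0.5cm

\par {\large Example.} For ESF$(\beta)$ we have $\Phi(s)=s/(s+\beta)$, and the $m$th factor is $(\beta e^\theta+m)/(\beta+m)$. The exact value of $\EE\,e^{\theta K_n}$ is the product of the same factors over $m=0,\ldots,n-1$.

\vskip0.5cm

\par {\bf 4.} To pass to tail probabilities we need an error which is small relative to $H_n(\theta)$. For an irregular $\Phi$ the factor in Corollary 1 is too crude, and we shall make a different choice of $\sigma_n$. In this section we normalise $\Phi(1)=1$. On $[1,\infty[$ consider
$$b(s)=\log\frac s{\Phi(s)},\qquad v(s)=-\log\Phi'(s).$$
These functions increase, $0\leq b\leq v$, and $\log r_m=v(m)-b(m)$. Both are Lipschitz, since $b'(s)\leq1/s$ and $v$ is concave.

\begin{lemma}
For all $n\geq1$ and $\theta>0$,
$$a_n(\theta)+\log^+\frac{s_n}{\Phi(s_n)}\leq C\big(1+\sqrt{H_n(\theta)}\,\big).$$
\end{lemma}

{\it Proof.} Write $H=H_n(\theta)$. We first prove that
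\begin{equation}\label{min}
\min(\theta,v(n))\leq C(1+\sqrt H).
\end{equation}
Let $R_M=\sum_{m\leq M}\log r_m$. The function $\Phi(s)-s\Phi'(s)$ increases, so for $m\leq M$
$$\log r_m\geq1-\frac1{r_m}\geq\frac{1-\Phi'(1)}{\Phi(M)},$$
and therefore $R_M\geq c\,e^{b(M)}$. Next, suppose $\log r_M\geq2\log r_1$. By the Lipschitz property at least $c\log r_M$ indices $m\leq M$ have $\log r_m\geq\frac12\log r_M$. Thus $(\log r_M)^2\leq C(1+R_M)$ in any case. The two estimates add up to
\begin{equation}\label{vR}
v(M)\leq C(1+\sqrt{R_M}).
\end{equation}

\par Now fix $m$ and view $a=a_m$ as a function of $s=s_m\in[0,m]$. By (\ref{a}) and the log-convexity of $\Phi'$ it is concave, with end values $0$ and $\log r_m$. In terms of $\ell=\ell_m$ this gives
$$a\geq(1-e^{-\ell})\log r_m,\qquad\frac{\dd a}{\dd\ell}=(m-s)\frac{\dd a}{\dd s}\leq\frac a{e^\ell-1}.$$
Suppose $\theta\geq4$ and $v(m)\leq\theta/2$. Then $a\leq\theta/2\leq\ell$ and $\ell/(e^\ell-1)<1/3$. Since $\theta=\ell+a$,
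$$J_m(\theta)=\frac{a-\ell\,\dd a/\dd\ell}{1+\dd a/\dd\ell}\geq\frac a2\geq\frac{\log r_m}3.$$
In proving (\ref{min}) we may assume $\theta\geq\max(4,2v(1))$. Let $M$ be the largest $m\leq n$ with $v(m)\leq\theta/2$. Then $R_M\leq3H$, and either $M=n$ or $v(M)\geq\theta/2-C$. So (\ref{min}) follows from (\ref{vR}).

\par As $a_n(\theta)\leq\min(\theta,\log r_n)$, the first term in the lemma is covered by (\ref{min}). The second term vanishes for $s_n\leq1$, and otherwise equals $b(s_n)\leq v(n)$. It remains to show that for $s_n>1$
\begin{equation}\label{bs}
b(s_n)\leq C+\theta+\log(1+H).
\end{equation}
Fix $x_0>0$ with $\Omega[x_0,\infty[\,>0$ and put $s^0=(\theta+1)/x_0$. In the notation of Section 2, $\PP(\xi\geq x_0)\geq c/\Phi(m)$. If $s_m\geq s^0$, then
$$\EE(Z;\,\xi\geq x_0)=\frac{e^\theta}{\Phi(m)}\int_{[x_0,\infty[}(e^{-s_mx}-e^{-mx})\,\Omega(\dd x)\leq e^{-1}\,\PP(\xi\geq x_0).$$
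Apply Jensen's inequality on the event $\{\xi\geq x_0\}$ to the nonnegative convex function $z\log z-z+1$. It gives $\EE\,Z\log Z\geq c/\Phi(m)$, so by (\ref{l1})
$$J_m(\theta)\geq\frac{c\,e^{-\theta}}{m\Phi'(s_m)}.$$
On the other hand, concavity of $\Phi$ and (\ref{s}) imply
$$s_m-s_{m-1}\leq\frac{(1-e^{-\theta})(\Phi(m)-\Phi(m-1))}{\Phi'(s_m)}\leq\frac{\Phi(s_n)}{m\Phi'(s_m)}.$$
Summation over the indices $m\leq n$ with $s_m\geq s^0$ yields $H\geq c\,e^{-\theta}(s_n-s^0)/\Phi(s_n)$. This proves (\ref{bs}) when $s_n\geq2s^0$. In the remaining case $b(s_n)\leq\log(2s^0)\leq C+\theta$. $\Box$

\vskip0.5cm

\par Define $L_n=1$ if $\mu<\infty$, and $L_n=\log\log(16n)$ if $\mu=\infty$.

\begin{lemma}
There is a constant $C_1\geq4$ with the following property. If $\theta>0$ and $I=H_n(\theta)>1$, then for $0\leq m\leq n$ and $0\leq t\leq(1-1/I)\theta$
$$0\leq\log f_m(t)-\Lambda_m(t)\leq B:=C_1\sqrt{L_n(I+L_n)}.$$
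\end{lemma}

{\it Proof.} The left inequality is Proposition 1. For the right one let $m\geq1$ and $t>0$, and put $\eta=1/(2+2\log n)$. We apply Proposition 2 to $f_m(t)$, with
$$\sigma_j=\max(s_j(t),\eta)\quad\mbox{for }j<m,\qquad\sigma_m=\max(s_m(\theta),\eta).$$
Then $\Phi(\sigma_1)/\sigma_1\leq\min(\mu,1/\eta)\leq e^{CL_n}$, and
$$\prod_{j<m}\Big(1-\frac{\sigma_j}j\Big)^{-1}\leq e^{\Lambda_{m-1}(t)}\prod_{j<m}\Big(1-\frac\eta j\Big)^{-1}\leq e^{\Lambda_{m-1}(t)+1}.$$
By (\ref{s}) and the concavity of $1-e^{-x}$,
$$1-\frac{\Phi(s_m(t))}{\Phi(\sigma_m)}\geq1-\frac{1-e^{-t}}{1-e^{-\theta}}=e^{-t}\,\frac{1-e^{-(\theta-t)}}{1-e^{-\theta}}\geq\frac{e^{-t}}I.$$
Finally $t+\Lambda_{m-1}(t)=\Lambda_m(t)+a_m(t)\leq\Lambda_m(t)+a_m(\theta)$. Altogether
$$\log f_m(t)-\Lambda_m(t)\leq CL_n+\log I+a_m(\theta)+\log^+\frac{s_m(\theta)}{\Phi(s_m(\theta))},$$
and Lemma 1 applies, with $H_m(\theta)\leq I$. $\Box$

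\vskip0.5cm

\par {\bf 5.} The standard route from generating functions to lower bounds on probabilities is an exponential change of measure \cite{DZ}. It needs the tilted law to be concentrated. This is not guaranteed here, because $\Lambda_n'$ can rise very steeply when $\Phi$ has long, almost flat stretches. We therefore run the chain with a tilt slightly above $\theta$ up to a stopping time, and finish with a tilt slightly below $\theta$, chosen where $\Lambda_n'$ varies little.

\begin{lemma}
Let $\theta>0$, $x=\Lambda_n'(\theta)$ and $I=H_n(\theta)$, and let $B$ be as in Lemma 2. Suppose $\epsilon=1/N$ for an integer $N\geq4$, and $\epsilon^3I\geq B$. Then
$$\PP\Big(K_n>x-1-\frac{10\,\epsilon I}\theta\Big)\geq e^{-(1+12\epsilon)I}.$$
\end{lemma}

{\it Proof.} Note that $\epsilon I\geq4$. For every $t\geq0$
\begin{equation}\label{leg}
H_n(t)+t(x-\Lambda_n'(t))=tx-\Lambda_n(t)\leq I.
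\end{equation}
Hence $\Lambda_n'$ increases by at most $2I/\theta$ over $[(1-2\epsilon)\theta,(1-\epsilon)\theta]$. Divide this interval into $N$ pieces of length $2\delta=\epsilon^2\theta$. On one of them, say $[t-\delta,t+\delta]$, the increase is at most $2\epsilon I/\theta$. The same is true of $\Lambda_m'$ for each $m\leq n$, since $\Lambda_n-\Lambda_m$ is convex. Put
$$\Delta=\frac{5\epsilon I}\theta\geq\frac{2\epsilon I}\theta+\frac{B+2}\delta.$$

\par Tilt the law of $K_m$ by the density $e^{tK_m}/f_m(t)$. By Lemma 2 and Markov's inequality, the tilted probability of $K_m>\Lambda_m'(t)+\Delta$ is at most
$$\exp\big(B+\Lambda_m(t+\delta)-\Lambda_m(t)-\delta\Lambda_m'(t)-\delta\Delta\big)\leq e^{-2}.$$
Using $t-\delta$ we get the same bound for $K_m<\Lambda_m'(t)-\Delta$. Removing the tilt,
\begin{equation}\label{finish}
\PP(K_m\geq\Lambda_m'(t)-\Delta)\geq\tfrac12\exp(-H_m(t)-5\epsilon I),\qquad0\leq m\leq n.
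\end{equation}

\par Next let $y=x-\Delta$ and consider
$$Y_j=j+\Lambda_{Q_j}'(t),\qquad0\leq j\leq K_n.$$
This sequence starts at $\Lambda_n'(t)\leq x$, ends at $K_n$, and never goes up by more than $1$ in a step. Let $\tau$ be the first $j$ with $Y_j>y-1$, and $\tau=\infty$ if there is none. Then $y-1<Y_\tau\leq x$ when $\tau<\infty$, and $K_n\leq y$ when $\tau=\infty$.

\par Put $\theta_+=(1+\epsilon)\theta$ and $\theta_-=(1-1/I)\theta$. The function in (\ref{leg}) is concave in $t$, vanishes at $0$ and equals $I$ at $\theta$. Consequently
$$\Lambda_n(\theta_-)\leq\theta_-x-I+1,\qquad\Lambda_n(\theta_+)\geq\theta_+x-I.$$
With Lemma 2 this gives
$$\EE(e^{\theta_+K_n};\,\tau=\infty)\leq e^{(\theta_+-\theta_-)y}f_n(\theta_-)\leq e^{\Lambda_n(\theta_+)+B+1-\epsilon\theta\Delta}\leq\tfrac12e^{\Lambda_n(\theta_+)},$$
because $\epsilon\theta\Delta=5\epsilon^2I\geq B+2$. Stop the submartingale of Proposition 1, taken with parameter $\theta_+$, at $\min(\tau,K_n)$. We obtain
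\begin{equation}\label{stop}
\EE\Big(\exp\big(\theta_+\tau+\Lambda_{Q_\tau}(\theta_+)-\Lambda_n(\theta_+)\big);\,\tau<\infty\Big)\geq\tfrac12.
\end{equation}
On the event $Q_\tau=m$, bound the convex function $\Lambda_n-\Lambda_m$ from below by its tangent at $t$. The exponent in (\ref{stop}) is then at most
$$\theta_+(Y_\tau-Y_0)+H_n(t)-H_m(t)\leq\frac{\theta_+}t\,I-H_m(t)\leq(1+6\epsilon)I-H_m(t),$$
where we used $Y_\tau\leq x$ and (\ref{leg}). Therefore
$$\EE\big(e^{-H_{Q_\tau}(t)};\,\tau<\infty\big)\geq\tfrac12e^{-(1+6\epsilon)I}.$$
Apply the Markov property at $\tau$ together with (\ref{finish}). With probability at least $\frac14e^{-(1+11\epsilon)I}$ we have $\tau<\infty$ and $K_n\geq Y_\tau-\Delta>x-1-2\Delta$. Since $\epsilon I\geq4$, the claim follows. $\Box$

\begin{proposition}
There is a constant $C$, depending only on $\Phi$, such that for all integers $1\leq k\leq n$
$$-C\,L_n^{1/6}(I_n(k)+L_n)^{5/6}\leq\log\PP(K_n\geq k)+I_n(k)\leq C\,L_n^{1/2}(I_n(k)+L_n)^{1/2}.$$
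In particular, $\log\PP(K_n\geq k_n)\sim-I_n(k_n)$ whenever $I_n(k_n)/L_n\to\infty$. If $\mu<\infty$, this is the case for every sequence $k_n\leq n$ with $\PP(K_n\geq k_n)\to0$.
\end{proposition}

{\it Proof.} The upper bound is trivial if $I_n(k)\leq1$. Otherwise, for real $k<n$, choose $\theta$ with $\Lambda_n'(\theta)=k$, and let $I=I_n(k)$ and $t=(1-1/I)\theta$. As above, $tk-\Lambda_n(t)\geq I-1$. Markov's inequality and Lemma 2 give $\PP(K_n\geq k)\leq e^{-I+1+B}$. The case $k=n$ follows by letting $k\uparrow n$.

\par For the lower bound put
$$U=I_n(k)+L_n,\qquad R=C_2L_n^{1/6}U^{5/6},\qquad I=I_n(k)+R,$$
with a large constant $C_2$. If $I_n(n)\leq I$, then (\ref{top}) gives $\PP(K_n\geq k)\geq e^{-I}$ and we are done. Otherwise there is $\theta$ with $H_n(\theta)=I$. Let $x=\Lambda_n'(\theta)$. From $I_n(k)\geq\theta k-\Lambda_n(\theta)$ we see that $\theta(x-k)\geq R$.

\par Take $N=\lceil10I/R\rceil$, so that $R/11\leq\epsilon I\leq R/10$. Since $I+L_n\leq2C_2U$,
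$$\epsilon^3I\geq\frac{R^3}{11^3I^2}\geq\frac{C_2\sqrt{L_nU}}{4\cdot11^3},\qquad B\leq C_1\sqrt{2C_2}\,\sqrt{L_nU}.$$
For large $C_2$, therefore, Lemma 3 applies. We have $x-10\epsilon I/\theta\geq k$, and $k$ is an integer, so
$$\PP(K_n\geq k)=\PP(K_n>k-1)\geq e^{-(1+12\epsilon)I}\geq e^{-I_n(k)-3R}.\quad\Box$$

\vskip0.5cm

\par {\large Remark.} We do not claim that the exponent $5/6$ is optimal. For $\mu=\infty$ the proposition gives no asymptotics in the range $I_n(k)=O(\log\log n)$.

\vskip0.5cm

\par {\bf 6.} A short game can result from a single big jump, so the lower tail of $K_n$ is sensitive to the tail of $\Omega$ at infinity. For $s<0$ the integral defining $\Phi(s)$ has a value in $[-\infty,0[\,$. For $\theta<0$ let $s_m$ be the least $s$ with $\Phi(s)\geq(1-e^{-\theta})\Phi(m)$, and define $\Lambda_n$ by (\ref{Lambda}). Now $s_m\leq0$ is nonincreasing in $m$. All inequalities in the proof of Proposition 1 are reversed, and we get, for every $\Phi$,
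\begin{equation}\label{neg}
f_n(\theta)\leq e^{\Lambda_n(\theta)},\qquad\theta<0.
\end{equation}

\par In the rest of this section we fix $u>0$ and assume Cram\'er's condition: $\Phi(-u')>-\infty$ for some $u'>u$. Constants may depend on $u$. As long as $s_m>-u'$, formulas (\ref{s}), (\ref{l1}) and (\ref{l2}) remain valid.

\begin{lemma}
If $\theta<0$ and $s_n(\theta)\geq-u$, then $f_n(\theta)\geq c\,e^{\Lambda_n(\theta)}$.
\end{lemma}

{\it Proof.} Let $N=Dn$ with a large integer $D$. For $m\leq N$ put
$$\sigma_m=s_{\min(m,n)},\qquad G(m)=\prod_{j\leq m}\Big(1-\frac{\sigma_j}j\Big)^{-1},\qquad w(m)=\frac1{mG(m-1)},$$
where $w$ lives on $\{1,\ldots,N\}$. Then $(wA)(m)=\sigma_mw(m)+1_{\{m=N\}}/G(N)$. The differential inequality used for Proposition 2 now goes the other way, and for $m\geq1$ it yields
$$(wP_x)(m)\geq e^{-\sigma_mx}w(m)-\frac1{G(N)}\int_0^xe^{u(x-y)}P_y(N,m)\,\dd y.$$
Also $(wP_x)(0)\geq w(1)P_x(1,0)=1-e^{-x}$. Multiply by $f(m)$, sum, and integrate over $x$ as before. By (\ref{eq}) the terms with $m\leq n$ cancel, which leaves
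\begin{equation}\label{flux}
\begin{split}
\Phi(1)\leq{}&(e^{-\theta}-1)\sum_{m=n+1}^Nw(m)(\Phi(m)-\Phi(n))f(m)\\
&+\frac1{G(N)}\Big(d\,f(N)+\int_0^\infty\int_0^xe^{u(x-y)}P_yf(N)\,\dd y\,\Omega(\dd x)\Big).
\end{split}
\end{equation}
For $n<m\leq N$ we have $f(m)\leq f(n)$ and $(e^{-\theta}-1)\Phi(m)\leq D|\Phi(-u)|$. Moreover $G(N)\geq D^{-u}G(n)$. So the first term in (\ref{flux}) is at most $C_Df(n)/G(n)$, where $C_D$ may depend on $D$.

\par Fix $\gamma>0$ with $u+\gamma<u'$, and define $\widehat G$ like $G$ with $\sigma_j-\gamma$ in place of $\sigma_j$. Then $P_y\widehat G\leq e^{(u+\gamma)y}\widehat G$, and $G/\widehat G$ increases. Using (\ref{neg}) below $n$ and monotonicity above $n$, we get $f\leq f(n)+\widehat G\,G(n)/\widehat G(n)$ on $\{0,\ldots,N\}$. Since
$$\frac{\widehat G(N)\,G(n)}{\widehat G(n)\,G(N)}\leq\prod_{j=n+1}^N\frac{j+u}{j+u+\gamma}\leq CD^{-\gamma},$$
it follows that $P_yf(N)\leq f(n)+CD^{-\gamma}e^{(u+\gamma)y}G(N)$ for $y\geq0$. The second term in (\ref{flux}) is thus at most $\Phi'(-u-\gamma)\,(f(n)/G(N)+CD^{-\gamma})$. Altogether
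$$\Phi(1)\leq C_D\frac{f(n)}{G(n)}+CD^{-\gamma},$$
and it suffices to fix $D$ large enough. $\Box$

\begin{proposition}
Under Cram\'er's condition there is $C$ such that, whenever $\theta<0$, $s_n(\theta)\geq-u$ and $I=\theta\Lambda_n'(\theta)-\Lambda_n(\theta)\geq C$,
$$-I-C\sqrt I\leq\log\PP(K_n\leq\Lambda_n'(\theta))\leq-I.$$
\end{proposition}

{\it Proof.} The upper bound is Markov's inequality with (\ref{neg}). Choose $u''\in\,]u,u'[\,$. By (\ref{s}) the admissible $\theta$ are bounded, and there is a constant $\epsilon>0$ such that $s_n(t)\geq-u''$ on the interval $(1+\epsilon)\theta\leq t\leq0$. On this interval $\log f_n-\Lambda_n$ is bounded, by (\ref{neg}) and Lemma 4 with $u''$ for $u$.

\par For $s\in[-u'',0]$ the factor in front of the bracket in (\ref{l2}) is comparable to $\Phi(m)/m$. The bracket is positive and continuous in $s$. If $\Phi$ is unbounded, it is comparable to $\Phi(m)$. If $\Phi$ is bounded, it converges uniformly to $(\Phi(\infty)-\Phi(s))|\Phi''(s)|-\Phi'(s)^2$. This limit is positive by the Cauchy--Schwarz inequality, except when $\Omega$ is a point mass, and then the bracket is comparable to $1/m$. In all cases $\Lambda_n''(t)$ is comparable to $V=\Lambda_n''(0)$ on our interval, and $I$ is comparable to $\theta^2V$.

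\par Let $t=\theta-D/\sqrt V$ with a constant $D\geq1$. For large $I$ both points $t\pm1/\sqrt V$ lie in the interval. Under the tilt $e^{tK_n}/f_n(t)$ the means of $\exp(\pm(K_n-\Lambda_n'(t))/\sqrt V)$ are then bounded. So $|K_n-\Lambda_n'(t)|\leq C_3\sqrt V$ with tilted probability at least $1/2$, where $C_3$ does not depend on $D$. Fix $D$ so large that $\Lambda_n'(\theta)-\Lambda_n'(t)\geq C_3\sqrt V$. Removing the tilt,
$$\PP(K_n\leq\Lambda_n'(\theta))\geq c\exp\big(\Lambda_n(t)-t\Lambda_n'(t)-C_3|t|\sqrt V\big).$$
The exponent differs from $-I$ by $O(|\theta|\sqrt V)=O(\sqrt I)$. $\Box$

\vskip0.5cm

\par {\bf 7.} It remains to evaluate the rates. We shall use the fact that pointwise convergence of convex functions implies convergence of their Legendre transforms in the interior of the limiting domain. We begin with the sieve, for which $\Phi=1-e^{-T}$, where
$$T(s)=-\log\int_0^1(1-x)^s\,\omega(\dd x).$$

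\begin{corollary}
Let $\omega$ be any distribution on $]0,1[\,$, and let $1/x$ be interior to the convex hull of the support of $\Omega$. Put ${\cal J}(x)=\sup_{s\in{\mathbb R}}(xT(s)-s)$. Then
$$\PP(K_n\geq x\log n)=n^{-{\cal J}(x)+o(1)}\quad\mbox{if }x>1/\mu,$$
$$\PP(K_n\leq x\log n)=n^{-{\cal J}(x)+o(1)}\quad\mbox{if }x<1/\mu.$$
\end{corollary}

{\it Proof.} For every real $\theta$ the numbers $s_m(\theta)$ converge to $s(\theta)=\inf\{s:T(s)\geq\theta\}$, so $\Lambda_n(\theta)/\log n\to s(\theta)$. For $x>1/\mu$ this gives $I_n(x\log n)/\log n\to{\cal J}(x)$, and Proposition 3 applies. For $x<1/\mu$ the upper bound follows from (\ref{neg}) with $\theta=T(s)$, $s<0$. For the lower bound note that $K_n\leq j$ on the intersection of two independent events: the first $j$ jumps add up to more than $\log n$, and no sample point exceeds $\log n$. The second event has probability at least $1/4$. For $j=\lfloor x\log n\rfloor$ the first has probability $n^{-{\cal J}(x)+o(1)}$, by Cram\'er's theorem (\cite{DZ}, Section 2.2). $\Box$

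\vskip0.5cm

\par {\large Remarks.} For the sieve and fixed $\theta>0$, Corollary 1 determines $\EE\,e^{\theta K_n}$ up to a bounded factor. The difference $s(\theta)-s_m(\theta)$ is comparable to $1-\Phi(m)$, and $\sum_m(1-\Phi(m))/m=\int|\log x|\,\omega(\dd x)$. So the finiteness of this integral, which is one of the assumptions in \cite{G}, is necessary and sufficient for $\EE\,e^{\theta K_n}$ to have the exact order $n^{s(\theta)}$.

\par Suppose the jump distribution $\Omega$ has variance $\sigma^2\in\,]0,\infty[\,$. By (\ref{l2}), $\Lambda_n''(t)\sim\sigma^2\mu^{-3}\log n$ as $n\to\infty$ and $t\downarrow0$. Hence, for $x_n\to\infty$ with $x_n=o(\sqrt{\log n})$,
$$\log\PP\Big(K_n\geq\frac1\mu\sum_{m=1}^n\frac{\Phi(m)}m+x_n\sqrt{\sigma^2\mu^{-3}\log n}\Big)\sim-\frac{x_n^2}2,$$
with no need for higher moments.

\vskip0.5cm

\par Far beyond the logarithmic scale the answer depends only on the behaviour of $\omega$ near $0$.

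\begin{corollary}
In the sieve, suppose $\omega\,]0,x]$ varies regularly at $0$ with index $\alpha>0$. If $k\leq n$ and $k/\log n\to\infty$, then
$$\log\PP(K_n\geq k)\sim-\alpha k\log\frac k{\log n}.$$
\end{corollary}

{\it Proof.} By Karamata's theorem and the monotone density theorem \cite{BGT}, $1-\Phi$ varies regularly at infinity with index $-\alpha$, and $\Phi'(s)\sim\alpha(1-\Phi(s))/s$. Let $S=Dk/\log n$ with a constant $D>2\alpha$, and let $\theta=T(S)\sim\alpha\log(k/\log n)$. By Proposition 3 it is enough to show that $I_n(k)\sim k\theta$.

\par Since $s_m\leq S$, we have $\ell_m\leq2S/m$ for $m>2S$, while $\ell_m\leq\theta$ always. So $\Lambda_n(\theta)=o(k\theta)$ and $I_n(k)\geq(1-o(1))k\theta$. For $k>n^{1/4}$ the converse follows from
$$I_n(k)\leq I_k(k)=\sum_{m\leq k}\log r_m\sim\alpha k\log k.$$
For $k\leq n^{1/4}$ we have $s_m\sim S$ uniformly in $m\geq\sqrt n$, and then $\ell_m'(\theta)\sim S/(\alpha m)$ by (\ref{l1}). Thus $\Lambda_n'(\theta)>k$ eventually. The supremum in (\ref{Lambda}) is then attained below $\theta$, and $I_n(k)\leq k\theta$. $\Box$

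\vskip0.5cm

\par {\large Example.} Let $\Phi$ vary regularly at infinity with index $\alpha\in\,]0,1[\,$. Then $s_m/m\to(1-e^{-\theta})^{1/\alpha}$, and for $0<x<1$
$$\frac1n\log\PP(K_n\geq xn)\to-\sup_{\theta\geq0}\Big(\theta x+\log\big(1-(1-e^{-\theta})^{1/\alpha}\big)\Big).$$
This is the rate which Feng and Hoppe \cite{FH} found for the Ewens--Pitman model. It therefore holds throughout the regularly varying class.

\vskip0.5cm

\par {\large Example.} Suppose $\Phi(s)\sim\log s$ as $s\to\infty$, and that $\Phi$ decreases continuously to $-\infty$ at some negative point. For every real $\lambda$, bounded convergence gives
$$\frac{\Lambda_n(\lambda/\log n)}{\log n}\to\Lambda(\lambda)=\int_0^1\Phi^{-1}(\lambda y)\,\dd y,$$
and $\Lambda'$ takes all positive values. By Propositions 3 and 4, both tails of $K_n/\log^2n$ satisfy the large deviation asymptotics with speed $\log n$ and rate $\sup_\lambda(\lambda x-\Lambda(\lambda))$, $x>0$. For the gamma subordinator, $\Phi(s)=\log(1+s)$, we get $\Lambda(\lambda)=(e^\lambda-1)/\lambda-1$.

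\par Further out, for fixed $\theta>0$ we have $\Lambda_n(\theta)=n^{1-e^{-\theta}+o(1)}$. The supremum defining $I_n(n^\gamma)$ is thus attained where $1-e^{-\theta}=\gamma+o(1)$, and
$$\log\PP(K_n\geq n^\gamma)\sim n^\gamma\log(1-\gamma),\qquad0<\gamma<1.$$
The assumptions also hold for $\Phi(s)=\psi(s+1)-\psi(1)$, where $\psi$ is the digamma function. In that case $K_n$ is distributed as the depth of a random leaf in the critical beta-splitting tree with $n+1$ leaves \cite{I}. The related extremal problem, the height of that tree, is solved in \cite{Ma}.

\begin{thebibliography}{99}

\bibitem{AIM} G. Alsmeyer, A. Iksanov and A. Marynych, Functional limit theorems for the number of occupied boxes in the Bernoulli sieve, {\it Stoch. Proc. Appl.} {\bf 127} (2017), 995--1017.

\bibitem{ABT} R. Arratia, A.D. Barbour and S. Tavar\'e, {\it Logarithmic Combinatorial Structures: a Probabilistic Approach}, EMS, Z\"urich, 2003.

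\bibitem{BG} A.D. Barbour and A. Gnedin, Regenerative compositions in the case of slow variation, {\it Stoch. Proc. Appl.} {\bf 116} (2006), 1012--1047.

\bibitem{BF} B. Bercu and S. Favaro, A new look on large deviations and concentration inequalities for the Ewens--Pitman model, arXiv:2503.06783.

\bibitem{BGT} N.H. Bingham, C.M. Goldie and J.L. Teugels, {\it Regular Variation}, Cambridge University Press, 1989.

\bibitem{DZ} A. Dembo and O. Zeitouni, {\it Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.

\bibitem{FFG} S. Favaro, S. Feng and F. Gao, Moderate deviations for Ewens--Pitman sampling models, {\it Sankhya A} {\bf 80} (2018), 330--341.

\bibitem{FH} S. Feng and F.M. Hoppe, Large deviation principles for some random combinatorial structures in population genetics and Brownian motion, {\it Ann. Appl. Probab.} {\bf 8} (1998), 975--994.

\bibitem{GW} P.W. Glynn and W. Whitt, Large deviations behavior of counting processes and their inverses, {\it Queueing Systems} {\bf 17} (1994), 107--128.

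\bibitem{G} A. Gnedin, The Bernoulli sieve, {\it Bernoulli} {\bf 10} (2004), 79--96.

\bibitem{GI} A. Gnedin and A. Iksanov, Regenerative compositions in the case of slow variation: a renewal theory approach, {\it Electron. J. Probab.} {\bf 17} (2012), no. 77.

\bibitem{GIM} A. Gnedin, A. Iksanov and A. Marynych, Limit theorems for the number of occupied boxes in the Bernoulli sieve, {\it Theory Stoch. Proc.} {\bf 16(32)} (2010), 44--57.

\bibitem{GINR} A. Gnedin, A. Iksanov, P. Negadajlov and U. R\"osler, The Bernoulli sieve revisited, {\it Ann. Appl. Probab.} {\bf 19} (2009), 1634--1655.

\bibitem{GP} A. Gnedin and J. Pitman, Regenerative composition structures, {\it Ann. Probab.} {\bf 33} (2005), 445--479.

\bibitem{GPY1} A. Gnedin, J. Pitman and M. Yor, Asymptotic laws for compositions derived from transformed subordinators, {\it Ann. Probab.} {\bf 34} (2006), 468--492.

\bibitem{GPY2} A. Gnedin, J. Pitman and M. Yor, Asymptotic laws for regenerative compositions: gamma subordinators and the like, {\it Probab. Theory Relat. Fields} {\bf 135} (2006), 576--602.

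\bibitem{I} A. Iksanov, The harmonic descent chain and regenerative composition structures, {\it Electron. Commun. Probab.} {\bf 30} (2025).

\bibitem{IJ} A. Iksanov and W. Jedidi, A law of the iterated logarithm for the number of blocks in regenerative compositions generated by gamma-like subordinators, arXiv:2406.08370.

\bibitem{JP} N.C. Jain and W.E. Pruitt, Lower tail probability estimates for subordinators and nondecreasing random walks, {\it Ann. Probab.} {\bf 15} (1987), 75--101.

\bibitem{Ma} H. Ma, The height of discrete-time critical beta-splitting trees, arXiv:2609.14329.

\bibitem{PZ} Z. Peng and Y. Zhou, Precise deviations for the Ewens--Pitman model, arXiv:2512.12323.

\end{thebibliography}

\end{document}
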